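\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{Optimal Packet Loss of Streaming Erasure Codes\\ over Gilbert-Elliott Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how small the packet loss probability of a streaming code can be on the Gilbert-Elliott channel. The code has rate $R$ and decoding deadline $T$. It may be nonlinear and time varying, and may use packets of any size.

For channels with long bursts we find the optimal loss exponent in closed form, as a function of all four channel parameters. It is the least of three terms, which account for one long burst, for repeated bursts and for isolated erasures. The formula shows when, and by how much, structured codes can improve on MDS codes. MDS codes or a two-layer construction attain it.

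We also prove that deterministic channel approximations are asymptotically exact. At low loss rates, the best rate for a given loss target is that of a burst-or-isolated erasure channel with explicit parameters. For the Gilbert channel with rare bursts, we determine the optimal loss to within a factor polynomial in $T$.
\end{abstract}

\section{Introduction}

In interactive communication a packet that misses its deadline is lost, and there is often no time to retransmit it. The usual statistical model for the underlying erasures is the Gilbert-Elliott (GE) channel~\cite{gilbert,elliott}, which produces both bursts and isolated losses. Badr, Khisti, Tan and Apostolopoulos~\cite{source} asked how to build streaming codes that do much better than classical codes on this channel. They replaced it by deterministic approximations. The first of these, Channel~I, allows either one burst of length $B$ or $N$ arbitrary erasures in each window. They constructed near-optimal codes for it and tested them on the GE channel by simulation.

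The capacity of Channel~I has since been found~\cite{fong,krishnan}. That result leaves the original question open. It does not tell us how to choose $N$ and $B$, or whether some unrelated code has a far smaller loss on the GE channel. A long-deadline analysis of one fixed channel does not settle the matter either. There a single burst is negligible compared with the deadline, whereas streaming codes are designed for rare bursts that can fill much of it.

In this paper we bound the loss of every code on the GE channel itself, and we give codes that meet the bound. Theorem~\ref{thm:main} determines the optimal loss exponent when bursts are long, however rare or frequent they are. Theorem~\ref{thm:low} shows that at low loss rates the capacity formula of Channel~I also describes the GE channel, and it identifies the correct $N$ and $B$. Theorem~\ref{thm:gilbert} is a version with explicit constants for the Gilbert channel.

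Two design rules follow. First, $N$ must be chosen to handle \emph{pairs of bursts}, so it can be proportional to $T$ even if there are no isolated erasures. Second, isolated erasures that accompany a burst should be removed by a short inner code, which has no first-order cost beyond the loss of channel capacity.

In related work, streaming codes for bursts were introduced in~\cite{ms}, and explicit optimal codes for Channel~I over fields of size $O(T^2)$ appear in~\cite{dfk}. Bursts combined with isolated erasures are treated in~\cite{source,bck}. Reference~\cite{vajha} bounds the GE performance of particular diagonally embedded codes. We know of no earlier converse over all codes that is tight in the regime where structured codes improve the exponent. Our proofs use several known ideas. The periodic erasure pattern is the one in~\cite{infocom}; we weight its windows by their probabilities. The reduction to one window by revealing past source packets, and the change of measure, go back to Pinsker~\cite{pinsker}; see also~\cite{sahai}. Our inner layer is a generalized concatenation in the sense of~\cite{bz}.

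Section~\ref{sec:model} gives the model and Section~\ref{sec:prelim} collects baseline codes and tools. Section~\ref{sec:long} treats long bursts, and Section~\ref{sec:det} treats deterministic approximations. The appendices contain the remaining proofs.

\section{System Model}
\label{sec:model}

The channel state $\sigma_t$ is a stationary Markov chain on $\{0,1\}$, where $0$ is good and $1$ is bad. It moves from $0$ to $1$ with probability $\alpha>0$ and from $1$ to $0$ with probability $\beta>0$. We assume $\alpha+\beta\le1$. Let $\xi_t$ be independent uniform variables on $(0,1)$, independent of the states. Slot $t$ is erased if $\xi_t\le\eps_{\sigma_t}$, where $0\le\eps_0<\eps_1\le1$. The model in~\cite{source} has $\eps_1=1$. The \emph{Gilbert channel} also has $\eps_0=0$. We write
\[
\pi=\frac{\alpha}{\alpha+\beta},\qquad \theta=1-\beta,\qquad a=\ln\frac1\pi,\qquad b=\ln\frac1\theta,\qquad \Lambda=\beta T .
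\]
Thus $\pi$ is the probability of the bad state, and $\Lambda$ is the deadline measured in mean burst lengths. A \emph{run} of a set of slots is a maximal interval contained in it.

The source packets $\bs[0],\bs[1],\dots$ are independent and uniform on a finite set $\cS$ with $|\cS|\ge2$, and are independent of the channel. At time $i$ the encoder sends $\bx[i]=f_i(\bs[0],\dots,\bs[i])$ from a finite set $\cX$. There is no feedback. The decoder forms an estimate $\hat\bs[i]$ from the channel outputs up to time $i+T$. The rate is $\ln|\cS|/\ln|\cX|$, and the \emph{loss} of the code is
\[
\limsup_{M\to\infty}\frac1M\sum_{i=0}^{M-1}\Pr\big(\hat\bs[i]\ne\bs[i]\big).
\]
Let $P^*(R,T)$ be the infimum of the loss over all codes of rate at least $R$ and all alphabets. In our constructions, symbols with negative time index are zero, and packet sizes are matched by running several copies of a code in parallel.

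\section{Preliminaries}
\label{sec:prelim}

\subsection{MDS Codes}
\label{sec:mds}
Our classical baseline codes each source packet separately, as in~\cite{leong}. Encode $\bs[i]$ with an MDS code of length $T+1$ and dimension $\lceil R(T+1)\rceil$, and send its $j$th symbol in slot $i+j$, for $0\le j\le T$. Each channel packet then carries $T+1$ symbols, so the rate is at least $R$. Decoding fails only if fewer than $R(T+1)$ of the slots $i,\dots,i+T$ are received.

\subsection{Codes for Channel I}
We use the following result of Fong et al.~\cite{fong}. Let $1\le N\le B\le T$ and $n=T+1+B-N$. Over every sufficiently large finite field there is a systematic $[n,T+1-N]$ block code with this property: if at most $N$ symbols are erased, or one burst of at most $B$ symbols is erased, then message symbol $j$ is determined by the received symbols in positions at most $j+T$.

\begin{lemma}
\label{lem:outer}
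For $1\le N\le B\le T$ there is a systematic streaming code $\bv[\cdot]\mapsto\bz[\cdot]$ of rate $(T+1-N)/n$ with the following property. Suppose that the missing packets in $[i-n+1,i+n-1]$ number at most $N$, or lie within $B$ consecutive slots. Then the whole packet $\bz[i]$, and hence $\bv[i]$, is determined by the packets received up to time $i+T$.
\end{lemma}
\begin{proof}
Start a codeword of the block code in every slot, and send its symbols in consecutive slots. Every codeword that meets $\bz[i]$ lies in the stated interval. Its message symbols sent at times up to $i$ are therefore recovered by time $i+T$. Any parity symbol in $\bz[i]$ is a function of such message symbols.
\end{proof}
Note that $n\le2T$. Erasures outside the stated interval have no effect, so errors do not propagate.

\subsection{Test Channels}
Fix a code of rate at least $R$. For $S\subseteq[0,T]$, let $e_i(S)$ be the least error probability in estimating $\bs[i]$ from $\bs[0],\dots,\bs[i-1]$ and the packets $\bx[i+t]$ with $t\in[0,T]\setminus S$. This is nondecreasing in $S$. Let $\cE$ be the set of slots in $[0,T]$ erased by the GE channel. Channel packets sent before time $i$ are functions of earlier source packets, so by stationarity
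\begin{equation}
\Pr\big(\hat\bs[i]\ne\bs[i]\big)\ge \Ex\, e_i(\cE).
\label{eq:genie}
\end{equation}
We compare the right side with the same quantity for a channel whose capacity is below $R$.

\begin{lemma}
\label{lem:test}
Let $0<\eta\le1$, and let $U$ be a stationary random subset of $\mathbb Z$ with $\Pr(0\notin U)\le(1-\eta)R$. Then
\[
\liminf_{M\to\infty}\frac1M\sum_{i<M}\Ex\, e_i\big(U\cap[0,T]\big)\ge\frac{\eta^2}{9}.
\]
\end{lemma}

\begin{lemma}
\label{lem:periodic}
Let $0\le N\le B$ and $N\le T$ be integers. Let $V$ be the periodic set in which $B$ consecutive slots alternate with gaps of length $T+1-N$. Its density is $f=B/(T+1+B-N)$.
\begin{enumerate}
\item[P1.] In any window of $T+1$ slots, $V$ is empty, or is one run of at most $B$ slots, or is two runs with at most $N$ slots in total.
\item[P2.] If $B\ge1$ and $(1-f)(1-\eps_0)+f(1-\eps_1)\le(1-\eta)R$, then
\[
P^*(R,T)\ge\frac{\eta^2}{9}\min\big\{\pi\theta^{B-1},\ \pi^2\theta^{N-2}\big\},
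\]
where the second term is omitted when $N\le1$.
\item[P3.] If $1-\eps_1\le(1-\eta)R$, then $P^*(R,T)\ge\eta^2\pi\theta^T/9$.
\end{enumerate}
\end{lemma}

\subsection{Burst Statistics}
\begin{lemma}
\label{lem:runs}
Suppose $\beta\le1/2$ and $\pi\le1/2$, and let $0<\eta<1$. In an interval of $m$ slots, let $X$ be the number of bad slots and let $\rho$ be the number of runs they form. Put $\Gamma=(2/\eta)(1+2m\beta)$. Then $\Pr(\rho\ge1)\le\pi(1+2m\beta)$, and for every integer $r\ge1$ and real $x$,
\[
\Pr(\rho=r,\ X\ge x)\le\frac{(\pi\Gamma)^r}{(r-1)!}\,\theta^{(1-\eta)x}.
\]
\end{lemma}
Lemmas~\ref{lem:test}--\ref{lem:runs} are proved in Appendix~\ref{app:lemmas}.

\section{Long Bursts: Code Constructions and Bounds}
\label{sec:long}

Let $p$ be the fraction of bad slots at which the channel just supports the rate:
\[
R=(1-p)(1-\eps_0)+p(1-\eps_1).
\]
Let $D(\cdot\|\cdot)$ denote binary relative entropy in nats. Define $E=\min\{E_1,E_2,E_3\}$, where
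\begin{align}
E_1&=a+\beta T\min\Big\{1,\frac{p}{1-p}\Big\},\notag\\
E_2&=(1+p)\,a+T\Big(\sqrt{\beta p}-\sqrt{\alpha(1-p)}\Big)^2,\label{eq:E}\\
E_3&=T\,D(1-R\,\|\,\eps_0).\notag
\end{align}
Here $E_3=\infty$ if $\eps_0=0$.

\begin{thm}
\label{thm:main}
Fix $\delta>0$. Consider any sequence of parameters $(\alpha,\beta,\eps_0,\eps_1,R,T)$ with $\beta\to0$, $\beta T\to\infty$ and
\begin{equation}
(1-\eps_1)+\delta\ \le\ R\ \le\ (1-\pi)(1-\eps_0)+\pi(1-\eps_1)-\delta .
\label{eq:margin}
\end{equation}
Then
\[
\ln\frac1{P^*(R,T)}=(1+o(1))\,E .
\]
\end{thm}

\begin{remark}
Condition~\eqref{eq:margin} says that $R$ lies between the capacity of the bad state and the Shannon capacity. The burst probability $\alpha$ may decay at any speed relative to $\beta$ and $T$. The terms $E_1$, $E_2$ and $E_3$ come from one long burst, from repeated bursts, and from the good state alone. When $\pi$ is bounded away from zero, $E_2$ reduces to the classical sphere-packing exponent.
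\end{remark}

The converse is proved in Appendix~\ref{app:converse}. Here we prove achievability. Condition~\eqref{eq:margin} implies
\[
\pi+\delta\le p\le1-\delta,\qquad \eps_1-\eps_0\ge2\delta,\qquad \alpha\le\beta/\delta,\qquad 1-R\ge\eps_0+\delta .
\]
Put
\[
J(f)=\Big(\sqrt f-\sqrt{\alpha(1-f)/\beta}\Big)^2 ,
\]
so that $E_2=(1+p)a+\Lambda J(p)$. We have $\delta^2/4\le J(p)\le p$, and $J$ is uniformly Lipschitz on $[\delta/2,1-\delta/2]$. Pinsker's inequality gives $E_3\ge2\delta^2T$. Hence $E\ge\delta^2\Lambda/4$ eventually.

It suffices to prove the theorem along subsequences on which $\pi$ converges and $a/\Lambda\to A\in[0,\infty]$. Throughout, $\eta>0$ is small and fixed, and tends to zero only after the limit along the sequence. Constants in $O(\cdot)$ depend only on $\delta$, and on $A$ when it is finite.

\subsection{The Cases $A=0$ and $A=\infty$}
In these cases we use the MDS code of Section~\ref{sec:mds}. We need the following change of measure.

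\begin{lemma}
\label{lem:tilt}
Let $\pi<f\le1-\delta/2$, and put
\[
w=\sqrt{\frac{f\beta}{(1-f)\alpha}}>1,\qquad \lambda=1+\alpha(w-1),\qquad \mu=\theta+\frac\beta w .
\]
Consider the chain with parameters $\alpha'=\alpha w/\lambda$ and $\beta'=\beta/(w\mu)$. Given $\sigma_0$, its likelihood ratio with respect to the original chain on $\sigma_1,\dots,\sigma_m$ is
\begin{equation}
w^{\sigma_m-\sigma_0}\,\lambda^{-(m-X)}\mu^{-X},\qquad X=\sum_{t=0}^{m-1}\sigma_t .
\label{eq:lr}
\end{equation}
Moreover $f\ln(1/\mu)-(1-f)\ln\lambda=\beta J(f)+O(\beta^2)$, and
\begin{equation}
\Pr(X\ge fm)\le w\exp\big(-m\beta J(f)+O(m\beta^2)\big).
\label{eq:tail}
\end{equation}
\end{lemma}
\begin{proof}
The probability of a transition $x\to y$ is multiplied by $w^{y-x}\lambda^{x-1}\mu^{-x}$. Taking the product gives~\eqref{eq:lr}. Since $\alpha w=O(\beta)$,
\[
\ln\lambda=\alpha(w-1)+O(\beta^2),\qquad \ln(1/\mu)=\beta(1-1/w)+O(\beta^2).
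\]
Substituting $w$ gives the stated expansion. Finally,~\eqref{eq:lr} has mean one and increases with $X$, because $\lambda>1>\mu$. Markov's inequality gives~\eqref{eq:tail}.
\end{proof}

Suppose $A=0$, and take $m=T+1$. If $X<(p-\eta)m$, then given the states, the expected number of received slots is at least $(R+2\eta\delta)m$. By Hoeffding's inequality and~\eqref{eq:tail} with $f=p-\eta$, the loss is at most
\[
e^{-8\eta^2\delta^2T}+w\exp\big(-\Lambda J(p-\eta)+o(\Lambda)\big).
\]
Here $\ln w=O(1+a)=o(\Lambda)$ and $\Lambda=o(T)$. The loss exponent is therefore at least $\Lambda J(p)-O(\eta)\Lambda-o(\Lambda)$. This suffices, since $E\le E_2=\Lambda J(p)+o(\Lambda)$.

Suppose $A=\infty$. The window contains a bad slot with probability at most $\pi+T\alpha=e^{-(1-o(1))a}$. The Chernoff bound shows that the good-state erasures alone cause failure with probability at most $e^{-E_3}$. This suffices, since $E_1=(1+o(1))a$.

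\subsection{Code Construction for $0<A<\infty$}
Now $\pi\to0$ and $E=\min\{E_1,E_2\}=O(\Lambda)$ eventually. Define
\[
B^*=\frac{E-a}{\beta},\qquad N^*=\frac{\max\{E-2a,\,0\}}{\beta}.
\]
Then $N^*\le B^*$ and $\delta^2T/4\le B^*\le T$. We also have
\begin{equation}
\frac{B^*}{T+B^*-N^*}\le p .
\label{eq:feasible}
\end{equation}
If $N^*=0$, this follows from $E\le E_1$. Otherwise $B^*-N^*=a/\beta$, and it follows from $E\le E_2\le(1+p)a+p\Lambda$.

Set $\kappa=1-(2+8/\delta^2)\eta$ and
\[
L=\lceil\eta T\rceil,\qquad T_0=T-L+1,\qquad B=\lfloor\kappa B^*\rfloor,\qquad N=\max\{1,\lfloor\kappa N^*\rfloor\}.
\]
Eventually $1\le N\le B\le T_0$, and
\[
T_0+1+B-N\ge\kappa(T+B^*-N^*)+8\eta T/\delta^2 .
\]
Together with~\eqref{eq:feasible} and $T+B^*-N^*\le2T$, this gives
\begin{equation}
f:=\frac{B}{T_0+1+B-N}\le\frac{p}{1+4\eta/\delta^2}\le p-\frac\eta\delta .
\label{eq:f}
\end{equation}
For $j=0,1$ let $k_j=\max\{0,\lfloor(1-\eps_j-\eta)L\rfloor\}$. Note that $k_0>k_1$. The encoder has three steps.
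\begin{enumerate}
\item {\bf Source splitting.} Write $\bs[i]=(\bu[i],\bv[i])$, where $\bu[i]$ has $k_1$ symbols.
\item {\bf Outer layer.} Encode $\bv[\cdot]$ by the code of Lemma~\ref{lem:outer} with parameters $(N,B,T_0)$ and rate $1-f$. Each output packet $\bz[i]$ has $k_0-k_1$ symbols.
\item {\bf Inner layer.} Form the polynomial of degree less than $k_0$ whose lowest $k_1$ coefficients are $\bu[i]$ and whose other coefficients are $\bz[i]$. Evaluate it at $L$ distinct points, and send the values in slots $i,\dots,i+L-1$, one per slot.
\end{enumerate}
The field is taken large enough for both layers. By~\eqref{eq:f}, the rate is
\[
\frac{fk_1+(1-f)k_0}{L}\ \ge\ (1-\eps_0)-f(\eps_1-\eps_0)-\eta-\frac1L\ \ge\ R+\eta-\frac1L\ \ge\ R .
\]
The inner layer has two useful properties. Any $k_0$ of its values determine both $\bu[i]$ and $\bz[i]$. Once $\bz[i]$ is known, any $k_1$ values determine $\bu[i]$.

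\subsection{Decoding and Loss Probability}
Consider the packet $\bs[i]$. Say that the isolated erasures are \emph{typical} if, for every $t\in[i-2T,i+2T]$ and $j\in\{0,1\}$, at most $(\eps_j+\eta)L$ of the variables $\xi_t,\dots,\xi_{t+L-1}$ are at most $\eps_j$. By Hoeffding's inequality this fails with probability $O(T)e^{-2\eta^2L}$. That is negligible compared with $e^{-E}$, since $E=o(T)$.

Assume that they are typical. Every inner codeword in this range then has at least $k_1$ received values. If its $L$ slots are all good, it has at least $k_0$, so $\bz[t]$ is known by time $t+L-1$.

Let the bad slots in $[i-2T,i+3T]$ number $X$ and form $\rho$ runs. At most $X+\rho L$ of the packets $\bz[t]$ in range are missing. If $\rho=1$, they lie within $X+L$ consecutive slots. Lemma~\ref{lem:outer} thus recovers $\bz[i]$ and $\bv[i]$ by time $i+T_0+L-1=i+T$ in each of the following cases:
\[
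\rho=0;\qquad \rho=1\text{ and }X\le B-L;\qquad \rho\ge2\text{ and }X\le N-\rho L .
\]
The inner layer then recovers $\bu[i]$.

We bound the remaining cases by Lemma~\ref{lem:runs}, in which $\Gamma=e^{o(\Lambda)}$ and $\pi\Gamma\to0$. Fix an integer $r_0$ with $r_0A>A+1$. Since $E\le a+\Lambda$, eventually
\[
\Pr(\rho\ge r_0)\le2(\pi\Gamma)^{r_0}\le e^{-E}.
\]
The other two contributions are
\begin{align*}
\Pr(\rho=1,\ X>B-L)&\le\exp\big(-a-\beta B^*+O(\eta)\Lambda+o(\Lambda)\big),\\
\Pr(2\le\rho<r_0,\ X>N-r_0L)&\le\exp\big(-2a-\beta N^*+O(\eta)\Lambda+o(\Lambda)\big).
\end{align*}
By definition $a+\beta B^*=E$ and $2a+\beta N^*\ge E$. Letting $\eta\to0$ proves achievability in Theorem~\ref{thm:main}. \hfill$\blacksquare$

\subsection{Comparison and Example}
Table~\ref{tab:compare} compares the optimum with two baseline codes on the Gilbert channel. The MDS code fails on an initial burst longer than $p(T+1)$, and Lemma~\ref{lem:runs} gives the matching upper bound on its loss. A Maximally Short code~\cite{ms} carries part of $\bs[i]$ only in slots $i$ and $i+T$. Both slots are bad with probability at least $\pi^2$, so its exponent cannot exceed $2a$.

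\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
Code & Loss exponent, to first order\\\hline\hline
MDS & $a+p\Lambda$\\\hline
Maximally Short & at most $\min\{a+p\Lambda/(1-p),\ 2a\}$\\\hline
Optimal & $\min\{a+p\Lambda/(1-p),\ (1+p)a+p\Lambda\}$
\end{tabular}
\caption{Gilbert channel with $p=1-R\le1/2$ and $0<A<\infty$.}
\label{tab:compare}
\end{table}

For example, take $R=3/5$ and $a=0.4\Lambda$. Neither baseline exceeds the exponent $0.8\Lambda$. The optimum is $0.96\Lambda$, attained with $B\approx0.56T$ and $N\approx0.16T$. This channel has no isolated erasures, so the large value of $N$ serves only to correct several bursts.

\section{Exactness of Deterministic Approximations}
\label{sec:det}

In this section $\eps_1=1$, and we write $\eps=\eps_0$. We no longer require $\beta\to0$.

\subsection{Channels with a Low Loss Rate}
For a target loss $P\in(0,1)$ define
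\begin{equation}
N=\max\Big\{\frac{\ln(\pi^2/P)}{b},\ \frac{\ln(1/P)}{\ln(1/\eps)}\Big\},\qquad
B=\max\Big\{N,\ \frac{\ln(\pi/P)}{b}\Big\},\qquad
R_{\rm I}=\frac{T-N}{T-N+B}.
\label{eq:NB}
\end{equation}
The second term in $N$ is zero if $\eps=0$. Up to rounding, $R_{\rm I}$ is the capacity of Channel~I with these parameters.

\begin{thm}
\label{thm:low}
For every $\delta\in(0,1)$ there are constants $\gamma>0$ and $C$ with the following property. Suppose that $\beta\le1/2$, $\pi\le\gamma$, $\eps\le\gamma$, $T\ge C$ and $B\le(1-\delta)T$. Then every code of rate at least $R_{\rm I}+\delta$ has loss at least $P/C$, and some code of rate at least $R_{\rm I}-\delta$ has loss at most $CP$.
\end{thm}

\begin{remark}
The constants do not depend on $P$, or on the relative sizes of $\pi$, $\eps$ and $\beta$. The theorem therefore also covers targets at which isolated erasures force $N$ to be proportional to $T$. This is the tradeoff studied in~\cite{source}.
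\end{remark}

The code again has two layers, but now the inner one is systematic. When the inner layer fails, it leaves only packets that the channel itself erased. The proof is in Appendix~\ref{app:low}.

\subsection{The Gilbert Channel at a Finite Deadline}
Call a pair of integers $(N,B)$ \emph{feasible} if $1\le N\le B\le T$ and $R\le(T+1-N)/(T+1+B-N)$.

\begin{thm}
\label{thm:gilbert}
Let $\eps=0$ and $\alpha T^2\le\theta$. Let $R\in(0,T/(T+1)]$ be a fraction with denominator at most $2T$, and put
\[
Q=\min_{(N,B)\text{ feasible}}\ \max\big\{\pi\theta^{B},\ \pi^2\theta^{N-1}\big\}.
\]
Then
\[
\frac{Q}{144\,T^4}\ \le\ P^*(R,T)\ \le\ 300\,T^4Q .
\]
\end{thm}

\begin{proof}
For the upper bound, use Lemma~\ref{lem:outer} with a minimizing pair. The relevant interval has fewer than $4T$ slots. It admits at most $(4T)^{2r}/(2r)!$ patterns with $r$ runs. Such a pattern with $x$ erasures has probability at most $\pi\alpha^{r-1}\theta^{x-r}$. Failure requires $r=1$ and $x>B$, or $r\ge2$ and $x>N$. Since $\alpha\le\pi$ and $\alpha/\theta\le T^{-2}$, the loss is at most
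\[
8T^2\pi\theta^B+\pi^2\theta^{N-1}\sum_{j\ge0}\frac{(4T)^{2j+4}\,T^{-2j}}{(2j+4)!}
\le\Big(8+\frac{256\cosh4}{24}\Big)T^4Q\le300\,T^4Q .
\]

For the lower bound, note that $\alpha+\beta\le1$ gives $\pi\le\theta$. Let $B_1\ge1$ be the largest integer with $\pi\theta^{B_1-1}\ge Q$. Let $N_1$ be the largest integer $N_1\ge2$ with $\pi^2\theta^{N_1-2}\ge Q$, or let $N_1=1$ if there is none. Then $N_1\le B_1$. If $B_1>T$, property P3 of Lemma~\ref{lem:periodic} gives $P^*\ge Q/9$.

Otherwise, maximality gives $\max\{\pi\theta^{B_1},\pi^2\theta^{N_1-1}\}<Q$. Hence $(N_1,B_1)$ is not feasible, and $(T+1-N_1)/(T+1+B_1-N_1)<R$. Both fractions have denominator at most $2T$, so they differ by at least $1/(4T^2)$. Apply property P2 with $\eta=1/(4T^2)$.
\end{proof}

\section{Conclusion}
We have determined the optimal loss exponent of streaming codes on GE channels with long bursts. At low loss rates we have shown that Channel~I gives the correct tradeoff between rate, deadline and loss. In both settings MDS codes or a Channel~I code with a short inner layer suffice, and no other code does better to first order.

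Two cases remain open. One is the exact exponent when $\beta$ and $\eps_0>0$ are fixed while $\alpha$ decays exponentially in $T$; the cost of the inner layer is then no longer negligible. The other is the optimal constant factor when the deadline is only a bounded number of mean burst lengths.

\appendices

\section{Proofs of Lemmas~\ref{lem:test}--\ref{lem:runs}}
\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:test}}
Let $h_i(S)$ be the conditional entropy of $\bs[i]$ given the observations that define $e_i(S)$, divided by $\ln|\cS|$. Fix a realization of $U$, and let $U_i=(U-i)\cap[0,T]$. Let $Y$ be the collection of packets $\bx[t]$ with $t\in[0,M+T-1]\setminus U$. The chain rule gives
\[
\ln|\cS|\sum_{i<M}h_i(U_i)\ \ge\ H\big(\bs[0],\dots,\bs[M-1]\mid Y\big)\ \ge\ M\ln|\cS|-\big|[0,M+T-1]\setminus U\big|\,\ln|\cX| .
\]
Take expectations and use stationarity. We obtain
\[
\frac1M\sum_{i<M}\Ex\,h_i\big(U\cap[0,T]\big)\ge1-(1-\eta)\frac{M+T}{M}.
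\]
The binary entropy of $e$, measured in bits, is at most $2\sqrt e$. Fano's inequality and $|\cS|\ge2$ therefore give $h_i(S)\le3\sqrt{e_i(S)}$. Jensen's inequality completes the proof. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:periodic}}
The period is at least $T+1$, so a window meets at most two runs. If it meets two, it contains a whole gap, which leaves at most $N$ slots. This proves P1.

For $g\ge1$ we have
\[
\Pr(\sigma_{t+g}=1\mid\sigma_t=1)=\pi+(1-\pi)(1-\alpha-\beta)^g\ge\pi .
\]
Thus a prescribed set of $x$ slots is entirely bad with probability at least
\begin{equation}
\pi\theta^{x-1}\ \text{ if it is one run},\qquad \pi^2\theta^{x-2}\ \text{ if it is two runs}.
\label{eq:cover}
\end{equation}
Shift $V$ uniformly at random over its period, independently of everything else. Let $U$ consist of the slots $t\in V$ with $\xi_t\le\eps_1$ and the slots $t\notin V$ with $\xi_t\le\eps_0$. This set satisfies the hypothesis of Lemma~\ref{lem:test}.

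Fix the shift. If all slots of $V\cap[0,T]$ are bad, then $\cE\supseteq U\cap[0,T]$. This event is independent of the $\xi_t$. By P1 and~\eqref{eq:cover}, its probability is at least the minimum $\phi$ that appears in P2. Monotonicity of $e_i$, followed by averaging over the shift, gives
\[
\Ex\,e_i(\cE)\ge\phi\,\Ex\,e_i(U\cap[0,T]).
\]
Now P2 follows from~\eqref{eq:genie} and Lemma~\ref{lem:test}. Taking $V=\mathbb Z$ gives P3. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:runs}}
We have $\alpha=\pi\beta/(1-\pi)\le2\pi\beta$, so $\Pr(\rho\ge1)\le\pi+m\alpha\le\pi(1+2m\beta)$.

Follow the last run to its end, even if it leaves the interval. This can only increase the total length. The probability of prescribed starting times and lengths $\ell_1,\dots,\ell_r$ is at most a product with one factor per run. That factor is $\alpha\beta\theta^{\ell_j-1}$, with $\alpha$ replaced by $\pi$ if the run starts in the first slot. The sum of the starting factors over all starting times is at most $(\pi+m\alpha)(m\alpha)^{r-1}/(r-1)!$. The sum over lengths with $\sum_j\ell_j\ge x$ is at most
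\[
\theta^{(1-\eta)x}\Big(\sum_{\ell\ge1}\beta\theta^{\ell-1}\theta^{-(1-\eta)\ell}\Big)^r
=\theta^{(1-\eta)x}\Big(\frac{\beta\theta^{\eta-1}}{1-\theta^\eta}\Big)^r
\le\theta^{(1-\eta)x}\Big(\frac2\eta\Big)^r .
\]
The last step uses $1-\theta^\eta\ge\eta\beta$ and $\theta\ge1/2$. \hfill$\blacksquare$

\section{Proof of the Converse in Theorem~\ref{thm:main}}
\label{app:converse}

We show that $\ln(1/P^*)\le(1+O(\eta)+o(1))E_j$ for each $j$. Let $\eta<\delta/2$ and $f=p+\eta$. Note that $b=(1+o(1))\beta$. Any test channel in which a fraction at least $p+\eta/2$ of the slots is bad delivers a fraction at most $R-\eta\delta\le(1-\eta\delta)R$ of its packets.

\subsection{One Long Burst}
Property P3 and~\eqref{eq:margin} give $\ln(1/P^*)\le a+(1+o(1))\Lambda$. Property P2 with $N=0$ and $B=\lceil f(T+1)/(1-f)\rceil$ gives
\[
\ln(1/P^*)\le a+(1+o(1))\Lambda\frac{f}{1-f}.
\]
Together these prove the bound for $E_1$.

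\subsection{Repeated Bursts, $\pi\to0$}
In this case $E_2=(1+p)a+p\Lambda+o(\Lambda)$. Choose
\[
d=\lfloor a/b\rfloor,\qquad B=\lceil f(T+1+d)\rceil,\qquad N=\max\{B-d,0\}.
\]
Then $N\le T$ eventually, and $B/(T+1+B-N)\ge f$. If $N>0$, then $2a+bN\le a+bB+b$. Property P2 now gives
\[
\ln(1/P^*)\le a+bB+o(\Lambda)\le(1+f)a+f\Lambda+o(\Lambda),
\]
as required.

\subsection{Repeated Bursts, $\pi$ Bounded Away from Zero}
Now $a$ and the parameter $w$ of Lemma~\ref{lem:tilt} are bounded. Let $U$ be the erasure set of the stationary GE channel with parameters $(\alpha',\beta',\eps_0,\eps_1)$. Its bad-state probability is $f+O(\beta)$. By Lemma~\ref{lem:test}, the time average of $\Ex\,e_i(U\cap[0,T])$ has lower limit at least $\eta^2\delta^2/9$.

Take $m=T$ in Lemma~\ref{lem:tilt}. Under the new chain, states $g$ slots apart have covariance at most $(1-\alpha'-\beta')^g/4$, and $\beta'\ge\beta/w$. The variance of $X$ is thus $O(Tw/\beta)=o(T^2)$. Hence $X=(f+o(1))T$ outside an event of probability $o(1)$.

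Outside that event,~\eqref{eq:lr} is at most $\exp(\Lambda J(f)+o(\Lambda))$. The ratio of the initial distributions is bounded. Changing measure and using $0\le e_i\le1$, we obtain
\[
\Ex\,e_i(\cE)\ge e^{-\Lambda J(f)-o(\Lambda)}\big(\Ex\,e_i(U\cap[0,T])-o(1)\big),
\]
uniformly in $i$ and in the code. By~\eqref{eq:genie}, $\ln(1/P^*)\le\Lambda J(p+\eta)+o(\Lambda)$, which proves the bound for $E_2$.

\subsection{Isolated Erasures}
Assume $\eps_0>0$. The set $\cE$ contains $\{t\in[0,T]:\xi_t\le\eps_0\}$. Compare this set with a set $U$ of independent erasures of probability $\eps'=1-R+\eta$. Lemma~\ref{lem:test} applies to $U$.

With probability $1-o(1)$, the set $U$ has $(\eps'+o(1))(T+1)$ elements in the window. On that event the logarithm of the likelihood ratio is at most
\[
T\,D(\eps'\|\eps_0)+o(T)\big(1+\ln(1/\eps_0)\big)\le E_3+(O(\eta)+o(1))\,T\big(1+\ln(1/\eps_0)\big).
\]
We have both $E_3\ge2\delta^2T$ and $E_3\ge T(\delta\ln(1/\eps_0)-\ln2)$. Hence $T(1+\ln(1/\eps_0))=O(E_3)$. The same change of measure as above proves the bound for $E_3$. \hfill$\blacksquare$

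\section{Proof of Theorem~\ref{thm:low}}
\label{app:low}

\subsection{Converse}
Let $U$ be the randomly shifted periodic set of Lemma~\ref{lem:periodic} with parameters $\lfloor N\rfloor$ and $\lfloor B\rfloor$. Since $T-N+B\ge T$,
\[
\Pr(0\notin U)\le\frac{T-N+2}{T-N+B+1}\le R_{\rm I}+\frac2T .
\]
For $T\ge4/\delta$, Lemma~\ref{lem:test} therefore applies with $R=R_{\rm I}+\delta$ and $\eta=\delta/4$.

Every possible value $S$ of $U\cap[0,T]$ satisfies $\Pr(S\subseteq\cE)\ge P$. Indeed, if $|S|\le\ln(1/P)/\ln(1/\eps)$, then isolated erasures cover $S$ with probability $\eps^{|S|}\ge P$. Otherwise the claim follows from P1,~\eqref{eq:NB} and~\eqref{eq:cover}. Hence $\Ex\,e_i(\cE)\ge P\,e_i(S)$ for every such $S$. Averaging over $S$ and $i$ shows that the loss is at least $P\delta^2/144$.

\subsection{Code Construction}
Choose $\eta\le\delta/8$ small in terms of $\delta$, and let $T$ be large. Put
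\[
L=\lceil\eta T\rceil,\qquad K=\lceil\eta L\rceil,\qquad N'=\lceil N+4\eta T\rceil,\qquad B'=\lceil B+6\eta T\rceil .
\]
Apply Lemma~\ref{lem:outer} twice. The outer code has parameters $(N',B',T-L+1)$ and produces packets $\bz[t]$. The inner code has parameters $(K,K,L-1)$ and takes these packets as its source. The total delay is $T$, and the rate is at least $R_{\rm I}-O(\eta)\ge R_{\rm I}-\delta$.

After inner decoding, $\bz[t]$ is missing only if slot $t$ was erased and $[t-L+1,t+L-1]$ contains more than $K$ erasures.

\subsection{Loss Probability}
In the interval $[i-3T,i+3T]$, define $X$ and $\rho$ as in Lemma~\ref{lem:runs}. Let $Y$ count the slots there with $\xi_t\le\eps$. If $Y\le K$, every missing packet relevant to $\bs[i]$ is within distance $L$ of a bad slot. The outer code therefore recovers $\bs[i]$ unless one of these events occurs:
\[
Y>N';\qquad \rho\ge1,\ Y>K;\qquad \rho=1,\ X>B'-2L;\qquad \rho\ge2,\ X>N'-K .
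\]
From~\eqref{eq:NB} we have $\pi\theta^B\le P$ and $\pi^2\theta^N\le P$. If $\eps>0$, we also have $\eps^N\le P$; if $\eps=0$, the first two events have probability zero. We use the Chernoff bound $\Pr(Y\ge y)\le(7eT\eps/y)^y$. Choose $\gamma$ so that
\[
\gamma^\eta\le\frac{\eta}{7e},\qquad \Big(\frac{7e\gamma}{\eta^2}\Big)^{\eta^2}\le\frac14,\qquad \gamma\le\frac{\eta^2}{112}.
\]

For the first event take $y=N+\eta T\le T$. Its probability is at most $(7e\eps/\eta)^y\le\eps^N\le P$.

For the second take $y=\eta^2T$. Since $Y$ is independent of the states and $\theta^B\ge2^{-T}$, its probability is at most
\[
\pi(1+7T)4^{-T}\le4\pi2^{-T}\le4P .
\]

For the last two, note that $B'-2L\ge B+2\eta T$ and $N'-K\ge N+2\eta T$. Also $(1-\eta)(x+2\eta T)\ge x+\eta T/2$ for $0\le x\le T$. By Lemma~\ref{lem:runs}, their total probability is at most
\[
\big(\pi\theta^B\,\Gamma+\pi^2\theta^N\,\Gamma^2e^{\pi\Gamma}\big)e^{-\eta\Lambda/2}.
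\]
Here $\Gamma\le(2/\eta)(1+14\Lambda)$ and $\pi\Gamma\le1+\eta\Lambda/4$. The expression is thus at most $P$ times a constant that depends only on $\eta$, uniformly in $\Lambda>0$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{gilbert} E.~N. Gilbert, ``Capacity of a burst-noise channel,'' \emph{Bell Syst. Tech. J.}, vol.~39, 1960.
\bibitem{elliott} E.~O. Elliott, ``Estimates of error rates for codes on burst-noise channels,'' \emph{Bell Syst. Tech. J.}, vol.~42, 1963.
\bibitem{source} A.~Badr, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Robust streaming erasure codes based on deterministic channel approximations,'' arXiv:1305.3596, 2013.
\bibitem{fong} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal streaming codes for channels with burst and arbitrary erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019; arXiv:1801.04241.
\bibitem{krishnan} M.~N. Krishnan and P.~V. Kumar, ``Rate-optimal streaming codes for channels with burst and isolated erasures,'' arXiv:1801.05919, 2018.
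\bibitem{ms} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{dfk} E.~Domanovitz, S.~L. Fong, and A.~Khisti, ``An explicit rate-optimal streaming code for channels with burst and arbitrary erasures,'' arXiv:1904.06212, 2019.
\bibitem{bck} S.~Bhatnagar, B.~Chakraborty, and P.~V. Kumar, ``On streaming codes for simultaneously correcting burst and random erasures,'' arXiv:2405.06621, 2024.
\bibitem{vajha} M.~Vajha, V.~Ramkumar, M.~Jhamtani, and P.~V. Kumar, ``On the performance analysis of streaming codes over the Gilbert-Elliott channel,'' arXiv:2005.06921, 2020.
\bibitem{infocom} A.~Badr, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Streaming codes for channels with burst and isolated erasures,'' arXiv:1208.0072, 2012.
\bibitem{pinsker} M.~S. Pinsker, ``Bounds of the probability and of the number of correctable errors for nonblock codes,'' \emph{Probl. Peredachi Inf.}, vol.~3, 1967.
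\bibitem{sahai} A.~Sahai, ``Why do block length and delay behave differently if feedback is present?'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{bz} E.~L. Blokh and V.~V. Zyablov, ``Coding of generalized concatenated codes,'' \emph{Probl. Peredachi Inf.}, vol.~10, 1974.
\bibitem{leong} D.~Leong and T.~Ho, ``Erasure coding for real-time streaming,'' arXiv:1207.3582, 2012.
\end{thebibliography}

\end{document}
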